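\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{\textsc{Theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dom}{D}
\newcommand{\iMor}{\mathrm{n}_-}
\newcommand{\iCLM}{\mu^{\scriptscriptstyle\mathrm{CLM}}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spfl}{sf}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator{\Graph}{gr}
\DeclareMathOperator{\Tr}{\mathcal T}

\title{Direct proofs of the spectral flow formula and of the Morse Index Theorem for singular Sturm--Liouville operators}
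\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The purpose of this paper is to give short proofs of the two theorems on which Hu, Portaluri and Wu base their index theory for singular Lagrangian systems.

First, we derive the spectral flow formula from a single Green identity. This identity shows that the small eigenvalues of a self-adjoint extension are counted by the inertia of the finite-dimensional form that computes the Maslov index. No spectral shift, crossing form or homotopy of operators is needed.

Second, we prove the singular Morse Index Theorem by working with one operator on one interval. Fredholmness provides a core of functions that solve the equation near the singular endpoint, and on this core Jacobi's substitution applies. The proof covers finite and infinite indices at once, and it replaces semiboundedness by positivity of the leading coefficient.
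\end{abstract}

\tableofcontents

\section{Introduction}

For a regular variational problem with fixed ends, Morse's theorem computes the index of the second variation by counting conjugate instants. For a path of regular boundary value problems, the spectral flow formula similarly expresses the net number of eigenvalues passing through zero as a Maslov index. Motivated by colliding and unbounded motions of the $N$-body problem, Hu, Portaluri and Wu \cite{HPW25} established both statements for Sturm--Liouville (SL) systems with one singular endpoint.

We have two goals:
\begin{enumerate}
\item[(O1)] To prove their spectral flow formula \cite[Theorem 1]{HPW25} by comparing the local expressions of its two sides directly.
\item[(O2)] To prove their singular Morse Index Theorem \cite[Theorem 2]{HPW25} without spectral flow, Maslov index or closed quadratic forms.
\end{enumerate}
No result of \cite{HPW25} is used. Its further theorems, on Friedrichs extensions, Bessel-type operators and the $N$-body problem, are not revisited here.

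\subsection{Highlights and Main Results}

Let $-\infty\le a<b$ and consider the differential expressions
\[
l u:=-(Pu'+Qu)'+Q^{\mathsf T}u'+Ru,\qquad l_s:=l+C_s,\qquad s\in[0,1],
\]
whose coefficients are real $n\times n$ matrix functions on $(a,b)$. We take $P^{-1}$ and $Q$ of class $\mathscr C^1$, $R$ continuous, and $C_s$ bounded and continuous. The matrices $P,R,C_s$ are symmetric, and $s\mapsto C_s$ is continuous in the uniform norm. Let $L$ and $L_s$ be the minimal operators of $l$ and $l_s$ in $H=L^2((a,b),\R^n)$. The hypotheses, numbered as in \cite{HPW25}, are the following.
\begin{itemize}
\item[(H1)] The endpoint $b$ is finite, $P,Q,R,C_s$ have continuous extensions to $b$, and $\|P^{-1}\|$ is integrable near $b$. (The matrix $P(b)$ may be singular.)
\item[(H2)] Every $L_s$ is Fredholm. (The gap-continuity of $s\mapsto L_s$, also listed in \cite{HPW25}, is automatic.)
\item[(H3)] The form $\ip{lu}{u}$ on $\mathscr C_0^\infty((a,b),\R^n)$ is bounded from below in $L^2$.
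\item[(H4)] $L$ is Fredholm.
\end{itemize}

Write $\dom(L^*)=\dom(L)\oplus W$, with any complement $W$, and let $p$ be the projection onto $W$. Under (H2) the Green form
\[
\omega(u,v)=\ip{u}{L^*v}-\ip{L^*u}{v}
\]
makes $W$ a symplectic space of finite dimension $2k$. For a Lagrangian subspace $\Lambda$ of $W$ we set
\[
L_{s,\Lambda}:=L_s^*|_{\dom(L)\oplus\Lambda},\qquad V_s:=p(\ker L_s^*).
\]
Let $\Tr:W\to\R^{2k}$ be any linear isomorphism, for instance the trace map of \cite{HPW25}, and let $\rho^{\Tr}$ be the push-forward of $\omega$.

\begin{mainthm}{\bf [Spectral flow formula]}\label{thm:sf}
Assume {\rm (H1)} and {\rm (H2)}, and let $s\mapsto\Lambda_s$ be a continuous path of Lagrangian subspaces of $W$. Then $s\mapsto L_{s,\Lambda_s}$ is a gap-continuous path of self-adjoint Fredholm operators, $s\mapsto V_s$ is a continuous Lagrangian path, and
\[
\spfl(L_{s,\Lambda_s},s\in[0,1])=-\iCLM(\Tr(\Lambda_s),\Tr(V_s),\rho^{\Tr},s\in[0,1]).
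\]
\end{mainthm}

For the second theorem we need the quasi-derivative and the Lagrange bracket,
\[
u^{[1]}:=Pu'+Qu,\qquad [u,v]:=\ip{u^{[1]}}{v}-\ip{u}{v^{[1]}}.
\]
The {\sc space of boundary data at $a$} is the quotient $W_a$ of $\dom(L^*)$ by the radical of the form $[u,v](a^+)$. We denote the quotient map by $\tau$. Since $\tau u$ depends only on the germ of $u$ at $a$, it is also defined for $u$ in the maximal domain of $l$ on $(a,\sigma)$.

Fix a Lagrangian subspace $\Lambda_0$ of $W_a$. For $\sigma\in(a,b]$, let $L_{(a,\sigma),\Lambda}$ be the restriction of the maximal operator on $(a,\sigma)$ given by
\[
\tau u\in\Lambda_0,\qquad u(\sigma)=0 .
\]
This is the boundary condition $\Lambda=\Lambda_0\oplus\Lambda_D$ of \cite{HPW25}. We abbreviate $L_{b,\Lambda}:=L_{(a,b),\Lambda}$.

\begin{mainthm}{\bf [Singular Morse Index Theorem]}\label{thm:morse}
Assume {\rm (H1)}, {\rm (H3)} and {\rm (H4)}. Then
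\[
\iMor(L_{b,\Lambda})=\sum_{\sigma\in(a,b)}\dim\ker L_{(a,\sigma),\Lambda},
\]
where the value $+\infty$ is allowed. The conclusion still holds if {\rm (H3)} is replaced by the weaker condition that $P(t)$ is positive definite for all $t\in(a,b)$.
\end{mainthm}

Formulas like the one in Theorem~\ref{thm:sf} are due, in an abstract setting, to Booss-Bavnbek and Furutani \cite{BF98} and to Booss-Bavnbek and Zhu \cite{BZ05,BZ18}. Prokhorova \cite{Pro24} gives a $K$-theoretic version, and \cite{HPW26} allows the minimal domain to vary. For oscillation theorems related to Theorem~\ref{thm:morse} we refer to Rofe-Beketov and Kholkin \cite{RK05} and to the account in \cite{GZ17}. Ou and Zhang \cite{OZ26} recently treated half-lines with convergent coefficients by perturbation and Maslov index arguments.

Our proofs differ from the earlier ones in the following respects.
\begin{enumerate}
\item The usual proof of the spectral flow formula (see \cite{FO03,HPW25}) introduces a spectral shift as a second parameter. It differentiates the Cauchy data with respect to the shift, applies crossing formulas to both indices, and returns to the given path by a homotopy. Here these steps are replaced by Equation~\eqref{eq:key} and a dimension count.
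\item In \cite{HPW25}, Theorem~\ref{thm:morse} is obtained from the spectral flow formula by a further homotopy in the shift and the endpoint $\sigma$. That proof also needs the closed forms of the truncated operators, the vanishing of the index near $a$, and a separate argument for infinite index. Here the two inequalities are proved directly for $L_{b,\Lambda}$, and the analysis at the singular endpoint is confined to Lemmas~\ref{lem:Y} and~\ref{lem:core}.
\end{enumerate}

Several of the tools are classical. The splitting of the maximal domain behind Equation~\eqref{eq:pi} comes from the extension theory of Krein, Vishik and Birman, see \cite{Gru68}. The inertia of boundary forms is related to resolvent differences and eigenvalue counts in \cite{BCLS}. Jacobi's substitution and broken Jacobi fields belong to the regular theory, and Section~\ref{sec:morse} is in the spirit of the direct proofs of the regular index theorem by Ambrose \cite{Amb61} and Osborn \cite{Osb67}. What we add is the local count of Proposition~\ref{prop:count}, together with Lemmas~\ref{lem:core} and~\ref{lem:jacobi}, which carry the classical argument over to a singular endpoint and to a degenerate $P(b)$.

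Section~\ref{sec:abstract} proves an abstract spectral flow formula, and Section~\ref{sec:SL} deduces Theorem~\ref{thm:sf}. Theorem~\ref{thm:morse} is proved in Section~\ref{sec:morse}. The Appendix fixes the conventions for the two indices.

\subsubsection*{List of Notation}
{\footnotesize
\begin{itemize}
\item $\mathrm n_-,\mathrm n_0,\mathrm n_+$: index, nullity and coindex of a symmetric form.
\item $E_J(T)$: the spectral subspace of a self-adjoint operator $T$ for the interval $J$.
\item $\iMor(T):=\dim E_{(-\infty,0)}(T)$. By the spectral theorem, this is the index of $\ip{Tu}{u}$ on $\dom(T)$.
\item $\spfl$, $\iCLM$: the spectral flow and the Cappell--Lee--Miller index (Appendix~\ref{app}).
\end{itemize}}

\section{An abstract spectral flow formula}\label{sec:abstract}

In this section $A$ is a closed, densely defined, symmetric operator in a real Hilbert space $H$, and $s\mapsto C_s$ is a norm-continuous path of bounded symmetric operators. We assume that
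\begin{center}
every $A_s:=A+C_s$ is injective and Fredholm.
\end{center}
We give $\dom(A^*)$ the graph norm. Then $A_s^*=A^*+C_s:\dom(A^*)\to H$ is bounded and depends continuously on $s$. The form
\[
\omega(u,v)=\ip{u}{A_s^*v}-\ip{A_s^*u}{v}
\]
does not depend on $s$, and its radical is $\dom(A)$ because $A^{**}=A$. As in the Introduction, we write $\dom(A^*)=\dom(A)\oplus W$ and define $p$, $V_s=p(\ker A_s^*)$ and $A_{s,\Lambda}$. Note that $\omega(u,v)=\omega(pu,pv)$.

\begin{thm}\label{thm:abstract}
Let $s\mapsto\Lambda_s$ be a continuous Lagrangian path in $(W,\omega)$ and set $T_s:=A_{s,\Lambda_s}$. Then $s\mapsto T_s$ is a gap-continuous path of self-adjoint Fredholm operators, $s\mapsto V_s$ is a continuous Lagrangian path, and
\[
\spfl(T_s,s\in[0,1])=-\iCLM(\Lambda_s,V_s,\omega,s\in[0,1]).
\]
\end{thm}

\subsection{Boundary data and continuity}

The two lemmas of this subsection are standard and show that both sides of the formula are defined.

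\begin{lem}\label{lem:basic}
The space $W$ has finite dimension and $V_s$ is Lagrangian. For every Lagrangian $\Lambda$, the operator $A_{s,\Lambda}$ is self-adjoint and Fredholm, and $p$ maps its kernel isomorphically onto $\Lambda\cap V_s$.
\end{lem}
\begin{proof}
For $v\in\ker A_s^*$ we have $\omega(v,u)=\ip{v}{A_s^*u}$. This vanishes for all such $v$ exactly when $A_s^*u\in(\ker A_s^*)^\perp=\image A_s$, that is, when $u\in\dom(A)+\ker A_s^*$. Thus $V_s$ equals its $\omega$-orthogonal in $W$. Since $\dim V_s<\infty$, it follows that $\dim W=2\dim V_s<\infty$. In particular $p$ is bounded.

The adjoint of $A_{s,\Lambda}$ is the restriction of $A_s^*$ to the $\omega$-orthogonal of $\dom(A)\oplus\Lambda$, which is $\dom(A)\oplus\Lambda$ again. The range of $A_{s,\Lambda}$ contains $\image A_s$, so it is closed and of finite codimension. Finally, $p$ is injective on $\ker A_s^*$ because $\ker A_s=0$.
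\end{proof}

From now on we fix $s_0$ and a Lagrangian subspace $M$ transversal to both $V_{s_0}$ and $\Lambda_{s_0}$. By Lemma~\ref{lem:basic}, $A_{s_0}^*:\dom(A)\oplus M\to H$ is bijective. Hence, for $s$ near $s_0$, the inverse
\[
G_s:=(A_{s,M})^{-1}:H\longrightarrow\dom(A)\oplus M
\]
exists and is norm-continuous in $s$. By Lemma~\ref{lem:basic} again, $W=V_s\oplus M$. Let $\pi_s$ be the projection of $W$ onto $M$ along $V_s$. Since $u-G_sA_s^*u\in\ker A_s^*$, we have
\begin{equation}\label{eq:pi}
\pi_s\,pu=p\,G_sA_s^*u,\qquad u\in\dom(A^*).
\end{equation}
For $s$ near $s_0$ we can also write $\Lambda_s=(I+\theta_s)\Lambda_{s_0}$, where $\theta_s:\Lambda_{s_0}\to M$ is continuous in $s$ and $\theta_{s_0}=0$.

\begin{lem}\label{lem:cont}
The paths $s\mapsto V_s$ and $s\mapsto T_s$ are gap-continuous.
\end{lem}
\begin{proof}
By Equation~\eqref{eq:pi}, the projection $\pi_s$ is continuous in $s$, and so is its kernel $V_s$. The graph of $T_s$ is the range of the operator
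\[
J_s:\dom(T_{s_0})\to H\times H,\qquad J_su=(u_s,A_s^*u_s),\qquad u_s:=u+\theta_spu .
\]
This operator is norm-continuous in $s$ and bounded below at $s_0$. So the orthogonal projection $J_s(J_s^*J_s)^{-1}J_s^*$ onto the graph is continuous near $s_0$.
\end{proof}

\subsection{Small eigenvalues and the boundary form}

For $s$ near $s_0$, the Maslov index is computed by the symmetric form
\[
\bb_s(x,y):=\omega(x,\pi_sy),\qquad x,y\in\Lambda_s,
\]
whose kernel is $\Lambda_s\cap V_s$ (Lemma~\ref{lem:chart}). Equation~\eqref{eq:pi} and the definition of $\omega$ give, for $x\in\Lambda_s$ and $u\in\dom(T_s)$,
\begin{equation}\label{eq:key}
\bb_s(x,pu)=\omega(x,G_sT_su),\qquad
\bb_s(pu,pu)=\ip{T_su}{u}-\ip{T_su}{G_sT_su}.
\end{equation}
The last term is quadratic in $T_su$. So the boundary value of an eigenvector with a small eigenvalue has, for $\bb_s$, the sign of that eigenvalue. The next result turns this into an exact count.

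\begin{prop}\label{prop:count}
There are $\varepsilon>0$ and a neighborhood of $s_0$ on which $\pm\varepsilon$ is not in the spectrum of $T_s$, the dimension of $E_{[-\varepsilon,\varepsilon]}(T_s)$ is finite and constant, and
\[
\iMor(\bb_s)=\iMor(\bb_{s_0})+\dim E_{[-\varepsilon,0)}(T_s).
\]
\end{prop}
\begin{proof}
Choose subspaces $F^\pm\subset\Lambda_{s_0}$ of dimension $\mathrm n_\pm(\bb_{s_0})$ on which $\pm\bb_{s_0}$ is positive definite, and set $F_s^\pm:=(I+\theta_s)F^\pm$. Fix a norm $|\cdot|$ on $W$. By continuity there are $\kappa,K>0$ such that, for $s$ near $s_0$, $x\in F_s^\pm$ and $f\in H$,
\[
\pm\bb_s(x,x)\ge\kappa|x|^2,\qquad|\omega(x,G_sf)|\le K|x|\,\|f\|,\qquad|\ip{f}{G_sf}|\le K\|f\|^2 .
\]
Take $\varepsilon$ so small that $\kappa(\varepsilon^{-1}-K)>K^2$ and that $T_{s_0}$ has no nonzero spectrum in $[-\varepsilon,\varepsilon]$. Set
\[
E_s^-:=E_{[-\varepsilon,0)}(T_s),\qquad E_s^+:=E_{(0,\varepsilon]}(T_s).
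\]
After shrinking the neighborhood (Appendix~\ref{app:sf}), $\pm\varepsilon$ is not in the spectrum of $T_s$ and
\begin{equation}\label{eq:dim}
\dim E_s^-+\dim\ker T_s+\dim E_s^+=\dim\ker T_{s_0}=\mathrm n_0(\bb_{s_0}).
\end{equation}
For $u\in E_s^\pm$ we have $\pm\ip{T_su}{u}\ge\varepsilon^{-1}\|T_su\|^2$. So, for $x\in F_s^\pm$, Equation~\eqref{eq:key} yields
\[
\pm\bb_s(x+pu,x+pu)\ \ge\ \kappa|x|^2-2K|x|\,\|T_su\|+(\varepsilon^{-1}-K)\|T_su\|^2 .
\]
By the choice of $\varepsilon$, the right-hand side is positive unless $x=0$ and $u=0$. Together with Lemma~\ref{lem:basic}, this gives
\[
\mathrm n_\pm(\bb_s)\ge\mathrm n_\pm(\bb_{s_0})+\dim E_s^\pm,\qquad\mathrm n_0(\bb_s)=\dim\ker T_s .
\]
Add these three relations. The left-hand sides sum to $\dim\Lambda_s$. By Equation~\eqref{eq:dim}, the right-hand sides sum to $\dim\Lambda_{s_0}$, which is the same number. Hence both inequalities are equalities.
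\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:abstract}}
By Lemmas~\ref{lem:basic} and~\ref{lem:cont}, only the formula remains to be proved. Both of its sides are additive under subdivision. By compactness it suffices to consider an interval $[\alpha,\beta]$ inside one of the neighborhoods of Proposition~\ref{prop:count}. There, Equation~\eqref{eq:sfdef}, Proposition~\ref{prop:count} and Lemma~\ref{lem:chart} give, in this order,
\begin{align*}
\spfl(T_s,s\in[\alpha,\beta])&=\dim E_{[-\varepsilon,0)}(T_\alpha)-\dim E_{[-\varepsilon,0)}(T_\beta)\\
&=\iMor(\bb_\alpha)-\iMor(\bb_\beta)=-\iCLM(\Lambda_s,V_s,\omega,s\in[\alpha,\beta]).
\end{align*}
\qed

\section{The spectral flow formula for SL-operators}\label{sec:SL}

We recall some elementary facts on $l$, for which see \cite{Wei87}. They hold equally for $l_s$. The domain $\dom(L^*)$ consists of the $u\in H$ such that $u$ and $u^{[1]}$ are locally absolutely continuous and $lu\in H$. Lagrange's identity reads
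\begin{equation}\label{eq:lagrange}
[u,v]'=\ip{u}{lv}-\ip{lu}{v},\qquad\text{so that}\qquad\omega(u,v)=[u,v](b)-[u,v](a^+).
\end{equation}
Under (H1), the equation $lu=f$ is a first order linear system for $(u^{[1]},u)$ whose coefficients are integrable on every interval $[c,b]$ with $c>a$. This has three consequences.
\begin{itemize}
\item[(R1)] For $u\in\dom(L^*)$, both $u$ and $u^{[1]}$ are absolutely continuous on every such $[c,b]$.
\item[(R2)] For each $\sigma\in(a,b]$, any data $(u^{[1]}(\sigma),u(\sigma))\in\R^{2n}$ determine a unique solution of $lu=0$ on $(a,b]$.
\item[(R3)] Any such data are attained by an element of $\dom(L^*)$ that vanishes outside a prescribed neighborhood of $\sigma$. To obtain it, multiply the solution by a smooth cutoff equal to $1$ near $\sigma$.
\end{itemize}

\subsubsection*{Proof of Theorem~\ref{thm:sf}}
Let $u\in\ker L_s$. Then $u$ lies in the radical of $\omega$. By Equation~\eqref{eq:lagrange} and (R3), its data at $b$ vanish, and so $u=0$ by (R2). Thus every $L_s$ is injective, and Theorem~\ref{thm:abstract} applies with $A=L$. Since $\Tr:(W,\omega)\to(\R^{2k},\rho^{\Tr})$ is a symplectic isomorphism, it preserves the Maslov index. \qed

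\section{The Morse Index Theorem for singular SL-operators}\label{sec:morse}

Condition (H3) implies that $P$ is positive definite. Indeed, suppose that $\ip{P\xi}{\xi}<0$ on the support of a nonzero test function $\chi$. The functions $u_j=\chi(t)\sin(jt)\,\xi$ are bounded in $H$, while $\ip{lu_j}{u_j}\to-\infty$. So (H3) forces $P\ge0$, and $P$ is invertible.

In this section we therefore assume only (H1), (H4) and $P>0$ on $(a,b)$. We write $T:=L_{b,\Lambda}$.

\subsection{Preliminary results}

By (R3), the map $u\mapsto(\tau u,u^{[1]}(b),u(b))$ from $\dom(L^*)$ to $W_a\oplus\R^{2n}$ is onto. By Equation~\eqref{eq:lagrange}, $\omega$ is the pull-back of a nondegenerate form under this map, so its kernel is $\dom(L)$. We may thus identify $W$ with $W_a\oplus\R^{2n}$. The boundary condition of $T$ is Lagrangian, and $T$ is self-adjoint and Fredholm by Lemma~\ref{lem:basic}. We introduce the space of solutions
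\[
\cY:=\{y\in\ker L^*\mid\tau y\in\Lambda_0\}.
\]

\begin{lem}\label{lem:Y}
We have $\dim\cY=n$, and $[y,z]\equiv0$ for all $y,z\in\cY$.
\end{lem}
\begin{proof}
The bracket $[y,z]$ is constant, and its limit at $a$ is zero because $\Lambda_0$ is isotropic. By (R2), the data at $b$ therefore embed $\cY$ as an isotropic subspace of $\R^{2n}$, so $\dim\cY\le n$.

On the other hand, $p(\cY)=p(\ker L^*)\cap(\Lambda_0\oplus\R^{2n})$. These two subspaces have dimensions $k$ and $k+n$ in a space of dimension $2k$, so $\dim\cY\ge n$.
\end{proof}

Let $Y$ be the $n\times n$ matrix function whose columns are a basis of $\cY$. By (R2), a solution on $(a,\sigma)$ that is square integrable and satisfies $\tau y\in\Lambda_0$ continues to an element of $\cY$. Hence
\[
m(\sigma):=\dim\ker L_{(a,\sigma),\Lambda}=\dim\{y\in\cY\mid y(\sigma)=0\}=\dim\ker Y(\sigma).
\]
We call $\sigma\in(a,b)$ a {\sc conjugate instant} if $m(\sigma)>0$.

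\begin{lem}\label{lem:core}
The space $\dom_0$ of those $u\in\dom(T)$ that coincide near $a$ with an element of $\cY$ is dense in $\dom(T)$ for the graph norm.
\end{lem}
\begin{proof}
The space $H_0$ of functions vanishing near $a$ is dense in $H$. Since $\image T$ is closed and of finite codimension, $H_0$ contains a complement of $\image T$. Projecting along this complement shows that $H_0\cap\image T$ is dense in $\image T$.

Given $u\in\dom(T)$, choose $f_j\in H_0\cap\image T$ with $f_j\to Tu$. Let $S$ be a bounded right inverse of $T$ on $\image T$, and set $u_j:=u+S(f_j-Tu)$. Then $u_j\to u$ and $Tu_j=f_j\to Tu$. Near $a$ the function $u_j$ solves $lu_j=0$, so $u_j\in\dom_0$.
\end{proof}

The next lemma is Jacobi's inequality, in a form that allows $Y$ to be singular at the ends of the interval.

\begin{lem}\label{lem:jacobi}
Let $a<\alpha<\beta\le b$ and suppose that $Y$ is invertible on $(\alpha,\beta)$. Let $u\in\dom(L^*)$ and $y,z\in\cY$ satisfy $u(\alpha)=y(\alpha)$ and $u(\beta)=z(\beta)$. Then
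\[
\int_\alpha^\beta\ip{lu}{u}\,dt\ \ge\ [u,y](\alpha)-[u,z](\beta).
\]
\end{lem}
\begin{proof}
Suppose first that $\beta<b$ and that $Y$ is invertible on $[\alpha,\beta]$. Write $u=Yw$ and $Z:=Y^{[1]}$, and set $h:=Y^{\mathsf T}u^{[1]}-Z^{\mathsf T}u$. Then $\ip{h}{\xi}=[u,Y\xi]$ for every $\xi\in\R^n$, and Equation~\eqref{eq:lagrange} gives $h'=-Y^{\mathsf T}lu$. Moreover $u^{[1]}=Zw+PYw'$, and $Y^{\mathsf T}Z=Z^{\mathsf T}Y$ by Lemma~\ref{lem:Y}, so $h=Y^{\mathsf T}PYw'$. Consequently
\[
\ip{lu}{u}=-\ip{h'}{w}=\ip{PYw'}{Yw'}-\ip{h}{w}'\ \ge\ -\ip{h}{w}' .
\]
Since $y=Yw(\alpha)$ and $z=Yw(\beta)$, integration gives the claim.

In the general case, (R3) provides a $2n$-dimensional space $X\subset\dom(L^*)$ on which the map $x\mapsto(x(\alpha),x(\beta))$ is bijective. By (R1), evaluation at points $\alpha'>\alpha$ and $\beta'<\beta$ close to $\alpha$ and $\beta$ is still bijective, with uniformly bounded inverse. So there is $x\in X$ with
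\[
(u+x)(\alpha')=y(\alpha'),\qquad(u+x)(\beta')=z(\beta'),
\]
and $x\to0$ in $X$ as $(\alpha',\beta')\to(\alpha,\beta)$. Apply the first case to $u+x$ on $[\alpha',\beta']$ and pass to the limit, using (R1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:morse}}

Set $N:=\sum_{\sigma\in(a,b)}m(\sigma)$.

\paragraph{The inequality $\iMor(T)\le N$.}
We may assume $N<\infty$. Let $\sigma_1<\dots<\sigma_r$ be the conjugate instants and put $\sigma_{r+1}:=b$. The conditions
\[
u(\sigma_i)\in\image Y(\sigma_i),\qquad i=1,\dots,r,
\]
define a subspace of $\dom_0$ of codimension at most $N$. Let $u$ belong to it. Choose $y_i\in\cY$ with $y_i(\sigma_i)=u(\sigma_i)$ for $1\le i\le r$, and let $y_{r+1}:=0$. Choose also $\sigma_0\in(a,\sigma_1)$ and $y_0\in\cY$ such that $u=y_0$ on $(a,\sigma_0]$.

We apply Lemma~\ref{lem:jacobi} on each interval $[\sigma_i,\sigma_{i+1}]$ and add. The sum telescopes:
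\[
\ip{Tu}{u}=\int_{\sigma_0}^b\ip{lu}{u}\,dt\ \ge\ [u,y_0](\sigma_0)-[u,y_{r+1}](b)=0 .
\]
Thus $\ip{Tu}{u}$ has index at most $N$ on $\dom_0$. By Lemma~\ref{lem:core}, every finite-dimensional negative subspace of $\dom(T)$ can be perturbed into one of the same dimension in $\dom_0$. Hence $\iMor(T)\le N$.

\paragraph{The inequality $\iMor(T)\ge N$.}
Let $\mathcal D$ be the space of sums $u+\varphi$, where $u\in\dom(T)$ and $\varphi$ is a $W^{1,2}$ function with compact support in $(a,b)$. For $u,v\in\mathcal D$, take $c$ so close to $a$ that both agree on $(a,c]$ with elements of $\dom(T)$, and set
\[
\cI(u,v):=\int_a^c\ip{lu}{v}\,dt+\ip{u^{[1]}(c)}{v(c)}
+\int_c^b\big(\ip{Pu'}{v'}+\ip{Qu}{v'}+\ip{u'}{Qv}+\ip{Ru}{v}\big)\,dt .
\]
The last integral converges by (H1) and (R1). Integration by parts shows that $\cI$ does not depend on $c$, and that $\cI(u,v)=\ip{Tu}{v}$ for $u\in\dom(T)$. The form is symmetric, since $\cI(u,v)-\cI(v,u)=[u,v](a^+)=0$ by Equation~\eqref{eq:lagrange}. Mollifying the components $\varphi$ moves a finite family of elements of $\mathcal D$ into $\dom(T)$ and changes its Gram matrix arbitrarily little. Hence the index of $\cI$ on $\mathcal D$ equals $\iMor(T)$.

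Let $\sigma_1,\dots,\sigma_r$ be any finite set of conjugate instants, and let $y_i\in\cY$ satisfy $y_i(\sigma_i)=0$. The broken solution $\hat y_i$, equal to $y_i$ on $(a,\sigma_i]$ and to $0$ afterwards, belongs to $\mathcal D$. Integration by parts gives
\[
\cI(\hat y_i,v)=\ip{y_i^{[1]}(\sigma_i)}{v(\sigma_i)},\qquad v\in\mathcal D .
\]
In particular $\cI(\hat y_i,\hat y_j)=0$ if $\sigma_j\le\sigma_i$, and by symmetry for all $i,j$. Fix scalar test functions $\chi_i$ with $\chi_i(\sigma_j)=\delta_{ij}$ and set
\[
\hat y:=\sum_i\hat y_i,\qquad\varphi:=\sum_i\chi_i\,y_i^{[1]}(\sigma_i).
\]
Both depend linearly on $(y_1,\dots,y_r)$, which ranges over a space of dimension $\sum_im(\sigma_i)$. We have
\[
\cI(\hat y-\delta\varphi,\hat y-\delta\varphi)=-2\delta\sum_i|y_i^{[1]}(\sigma_i)|^2+\delta^2\,\cI(\varphi,\varphi).
\]
By (R2), the sum on the right is a positive definite form in $(y_1,\dots,y_r)$. So the whole expression is negative definite for small $\delta>0$, and $\iMor(T)\ge\sum_im(\sigma_i)$. Taking the supremum over all finite sets of conjugate instants gives $\iMor(T)\ge N$. \qed

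\begin{rem}
Condition (H4) cannot be omitted. For $l=-d^2/dt^2-1$ on $(-\infty,0)$, conditions (H1) and (H3) hold and the Morse index is infinite. However, no nonzero solution is square integrable near $-\infty$, so there are no conjugate instants.
\end{rem}

\appendix

\section{A short review of the two indices}\label{app}

\subsection{The spectral flow}\label{app:sf}

We follow \cite{BLP05}. Let $s\mapsto T_s$ be a gap-continuous path of self-adjoint Fredholm operators. For every sufficiently small $\varepsilon>0$, the operator $T_{s_0}$ has no nonzero spectrum in $[-\varepsilon,\varepsilon]$. For any such $\varepsilon$ there is a neighborhood of $s_0$ on which $\pm\varepsilon$ is not in the spectrum of $T_s$ and $\dim E_{[-\varepsilon,\varepsilon]}(T_s)=\dim\ker T_{s_0}$.

On an interval $[\alpha,\beta]$ inside such a neighborhood, the spectral flow is by definition
\begin{equation}\label{eq:sfdef}
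\dim E_{[0,\varepsilon]}(T_\beta)-\dim E_{[0,\varepsilon]}(T_\alpha)=\dim E_{[-\varepsilon,0)}(T_\alpha)-\dim E_{[-\varepsilon,0)}(T_\beta).
\end{equation}
It is extended to the whole path by additivity.

\subsection{The Maslov index in a chart}

The index $\iCLM$ of \cite{CLM94} assigns an integer to each continuous path of pairs of Lagrangian subspaces. It is invariant under homotopies with fixed ends and under continuous paths of symplectic isomorphisms. It is additive under concatenation and under direct sums.

We normalize it as in \cite{HPW25}. In $\R^2$ with $\omega((x,y),(x',y'))=xy'-yx'$, the path $(\Graph(t\lambda),\R\times0)$, $t\in[0,1]$, has index $1$ if $\lambda<0$ and index $0$ if $\lambda\ge0$. The following local expression is well known, and we include the proof to fix the signs.

\begin{lem}\label{lem:chart}
Let $\Lambda_s$ and $V_s$, $s\in[\alpha,\beta]$, be continuous Lagrangian paths in $(W,\omega)$, both transversal to a fixed Lagrangian $M$. Let $\pi_s$ be the projection onto $M$ along $V_s$. Then $\bb_s(x,y)=\omega(x,\pi_sy)$ is a symmetric form on $\Lambda_s$ with kernel $\Lambda_s\cap V_s$, and
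\[
\iCLM(\Lambda_s,V_s,\omega,s\in[\alpha,\beta])=\iMor(\bb_\beta)-\iMor(\bb_\alpha).
\]
\end{lem}
\begin{proof}
Choose symplectic coordinates, depending continuously on $s$, in which $V_s=\R^k\times0$, $M=0\times\R^k$ and $\omega((x,y),(x',y'))=\ip{x}{y'}-\ip{y}{x'}$. Then $\Lambda_s=\Graph(B_s)$ for a symmetric matrix $B_s$, and this matrix represents $\bb_s$. This proves the first assertion.

The symmetric matrices form a convex set. So the index equals $f(B_\beta)-f(B_\alpha)$, where $f(B)$ is the index of the path $(\Graph(tB),\R^k\times0)$, $t\in[0,1]$. Diagonalizing $B$ and using the normalization, we get $f(B)=\iMor(B)$.
\end{proof}

\end{document}
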